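\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{microtype,enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\Syn}{\operatorname{Syn}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cU}{\mathcal U}
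\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\TR}{TR_6}
\newcommand{\Xc}{X_c^+}
\newcommand{\ty}[1]{\mathsf{#1}}
\setlist[enumerate,1]{label=\textup{(\roman*)},leftmargin=2.3em,itemsep=2pt,topsep=4pt}
\begin{document}
\title[Limit varieties of commutative ai-semirings]{Limit varieties of commutative additively idempotent semirings and absorption identities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We determine all limit varieties of commutative additively idempotent semirings that satisfy $x_1\cdots x_n+x_1\cdots x_ny^n\approx x_1\cdots x_ny^n$ for some $n$, or satisfy $x+x^2\approx x^2$. Their generators are two semirings of order six, four of order eight, and the members of an infinite two-parameter family. This characterizes hereditary finite basedness for every finite commutative additively idempotent semiring containing no two-element distributive lattice. For $n=1$ we show that the uniqueness theorem of Shao and Yue holds without its second defining identity. In that case there are exactly $44$ hereditarily finitely based varieties, $19$ of which lie in the max-plus variety. They have bases in four variables, and four is optimal.
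\end{abstract}
\maketitle

\section{Introduction}
A semiring $(S,+,\cdot)$ is \emph{additively idempotent}, or an \emph{ai-semiring}, if $(S,+)$ is a semilattice. The signature contains no constants, and multiplication is commutative unless the contrary is stated. The variety generated by $S$ is denoted by $\V(S)$.

A variety is a \emph{limit variety} if it is minimal among the varieties with no finite equational basis. It is \emph{hereditarily finitely based} if all its subvarieties have finite bases. By Zorn's lemma, this happens precisely when it has no limit subvariety.

Ren, Jackson, Zhao and Lei~\cite{RJZL} obtained infinitely many noncommutative limit varieties from flat extensions of groups, and one commutative example, generated by the eight-element semiring $S_c(abc)$. The six-element examples $SR_6$ and $\TR$ are due to Lyu, Ren and Yue~\cite{LRY} and to Shao, Ren and Gao~\cite{SRG}. Ma and Yue~\cite{MY} found a noncommutative example of order five, and Zhou and Gao~\cite{ZG} constructed a limit subvariety of the min-plus variety. For finite basis classifications inside particular finitely generated varieties, see~\cite{WWW,Yue}.

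The closest earlier result concerns the identities
\begin{align}
 x+xy&\approx xy,\tag{A}\label{A}\\
 x^2+y^2+xy&\approx x^2+y^2,\tag{B}\label{B}\\
 x_1x_2+x_2x_3+x_3x_4&\approx x_1x_2+x_2x_3+x_3x_4+x_1x_4.\tag{P}\label{P}
\end{align}
The max-plus variety $\cM=\V(\mathbb N_0,\max,+)$ satisfies the first two. Shao and Yue~\cite[Theorem~1.1]{SY} proved that $\V(\TR)$ is the only limit variety satisfying \eqref{A} and \eqref{B}. They also showed that the variety $\cK$ defined by all three identities has finitely many subvarieties, each with a basis in ten variables. Moreover, the subvarieties of $\cK$ are exactly the hereditarily finitely based subvarieties of $\cM$~\cite[Section~5]{SY}.

We discard \eqref{B} and replace \eqref{A} by any one of its consequences
\begin{align}
 x_1\cdots x_n+x_1\cdots x_ny^n&\approx x_1\cdots x_ny^n\qquad(n\geq1),\tag{A$_n$}\label{An}\\
 x+x^2&\approx x^2.\tag{A$'$}\label{Ap}
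\end{align}
Thus (A$_1$) is \eqref{A}. A finite ai-semiring satisfies some \eqref{An} if and only if no subsemiring is a two-element distributive lattice (Corollary~\ref{finite}). To state the classification, put
\[
\begin{aligned}
 \ff_1&=x_1x_2+x_2x_3+x_3x_4,&\qquad \ff_2&=\ff_1+x_1+x_2+x_3+x_4,\\
 \ff_3&=xyz,& \ff_4&=\ff_3+x+y+z,\\
 \ff_5&=xyz+x^3+y^3+z^3,& \ff_6&=\ff_5+x+y+z,
\end{aligned}
\]
and regard these terms as sets of commutative words. For integers $k,e\geq2$ with $k\mid e$, put
\[
 F_{k,e}=\{x\}\cup\{x^iy^j:\ i,j\geq0,\ k\mid i,\ i+j\equiv1\ (\mathrm{mod}\ e)\}.
\]
Writing $\Syn(F)$ for the syntactic semiring of a set $F$ of words (Section~\ref{prelim}), define
\begin{equation}\label{list}
 E_i=\Syn(\ff_i)\quad(1\leq i\leq6),\qquad L_{k,e}=\Syn(F_{k,e})\quad(2\leq k\mid e).
\end{equation}
The semirings $E_1,E_2$ have six elements, $E_3,\ldots,E_6$ have eight, and $L_{k,e}$ has $ke+3$.

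\begin{theorem}\label{main}
Let $\cV$ be a variety of commutative ai-semirings satisfying \eqref{An} for some $n\geq1$, or satisfying \eqref{Ap}. The following conditions are equivalent:
\begin{enumerate}
\item $\cV$ contains none of the semirings \eqref{list};
\item $\cV$ is finitely based, is locally finite, and has finitely many subvarieties;
\item $\cV$ is hereditarily finitely based.
\end{enumerate}
The semirings \eqref{list} generate pairwise distinct limit varieties, and these are exactly the commutative limit varieties satisfying \eqref{Ap} or some \eqref{An}.
\end{theorem}

The first three of these varieties are known: $E_1\cong SR_6$, $\V(E_2)=\V(\TR)$ and $E_3\cong S_c(abc)$. To our knowledge the others are new. For $n=1$ the conclusion can be made exact. Let $\cC$ be the variety defined by \eqref{A} alone, and let $\cH$ be its subvariety defined by \eqref{P}.

\begin{theorem}\label{sharp}
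The variety $\V(\TR)$ is the only limit subvariety of $\cC$. A subvariety of $\cC$ is hereditarily finitely based if and only if it omits $\TR$, if and only if it lies in $\cH$. The variety $\cH$ has exactly $44$ subvarieties, and $\cK$ has exactly $19$. Each of them has a finite basis in at most four variables, whereas neither $\cH$ nor $\cK$ has a basis in three variables.
\end{theorem}

The use of \eqref{P} to obtain a finite lattice by bounding the number of variables comes from~\cite{SY}. Here it is combined with a description of sets of words by cosets in finite abelian groups. We do not classify all commutative limit varieties: the example of~\cite{ZG} shows that our list is incomplete if no hypothesis is imposed.

Section~\ref{prelim} introduces closed sets and syntactic semirings. Sections~\ref{exclusion}--\ref{limit} prove Theorem~\ref{main}, and Section~\ref{lattice} proves Theorem~\ref{sharp}. Section~\ref{last} gives two applications and isolates the case that remains open.

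\section{Preliminaries}\label{prelim}
Let $\Xc$ be the free commutative semigroup on a countably infinite set $X$ of variables. Its elements are \emph{words}, and $X_c^*$ is obtained by adjoining the empty word. The content and length of $\bw$ are $c(\bw)$ and $\ell(\bw)$. A word is \emph{linear} if it repeats no variable, and \emph{composite} if its length is at least two. For $Y\subseteq X$, the set of words over $Y$ is $Y^+$. A \emph{term} is a finite nonempty set of words, written as a sum. The terms form the free ai-semiring, whose endomorphisms are called \emph{substitutions}.

The \emph{inequality} $\bu\preceq\bv$ is the identity $\bu+\bv\approx\bv$. Every identity is equivalent to finitely many inequalities $\bq\preceq\bu$ in which $\bq$ is a word. Note that a variety satisfying $x^m\approx x^{2m}$ is locally finite.

A set $F\subseteq\Xc$ is \emph{$\cV$-closed} if $\bq\in F$ whenever $\bu\subseteq F$ and $\cV\models\bq\preceq\bu$. The least $\cV$-closed set containing a term $\bu$ is
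\[
 \overline{\bu}=\{\bq\in\Xc:\cV\models\bq\preceq\bu\}.
\]
Intersections of $\cV$-closed sets are $\cV$-closed. So is each \emph{inverse image} $\{\bw:\br\varphi(\bw)\subseteq F\}$ of a $\cV$-closed set $F$, where $\varphi$ is a substitution and $\br\in X_c^*$.

For any $F\subseteq\Xc$ and any term $\bu$, put $R(\bu)=\{\br\in X_c^*:\br\bu\subseteq F\}$. Equality of these sets is a congruence on the free ai-semiring, and $R(\bu+\bv)=R(\bu)\cap R(\bv)$. The quotient is the \emph{syntactic semiring} $\Syn(F)$, the commutative form of Pol\'ak's construction~\cite{Polak}. We write $\infty$ for the class with $R(\bu)=\varnothing$, and $\delta$ for the class where $R(\bu)$ consists of the empty word, when these classes exist. The next lemma plays the part of the isoterm criterion for monoids~\cite{JS}.

\begin{lemma}\label{syn}
The inequality $\bq\preceq\bu$ holds in $\Syn(F)$ if and only if
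\[
 \br\varphi(\bu)\subseteq F\quad\Longrightarrow\quad\br\varphi(\bq)\subseteq F
\]
for all $\br\in X_c^*$ and all substitutions $\varphi$. If $\bq$ is linear, only substitutions sending variables to words need be considered. Moreover, $\Syn(F)\in\cV$ if and only if $F$ is $\cV$-closed.
\end{lemma}
\begin{proof}
The first assertion restates the definition. If $\bq$ is linear and $\bw\in\varphi(\bq)$, we can choose words $\psi(x)\in\varphi(x)$ with $\psi(\bq)=\bw$; then $\psi(\bu)\subseteq\varphi(\bu)$. The last assertion follows from the first, because the inequalities of $\cV$ are preserved by substitution and multiplication.
\end{proof}

\begin{lemma}\label{criterion}
Suppose that for every $N$ there is a set $F$ which is not $\cV$-closed, although $\overline{\bu}\subseteq F$ for every term $\bu\subseteq F$ with at most $N$ words. Then $\cV$ is nonfinitely based.
\end{lemma}
\begin{proof}
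If $x$ occurs $j$ times in $\bq$, substitute a sum of $j$ new variables for $x$ in $\bq\preceq\bu$, and retain on the left the word containing each of them once. The result is equivalent to the original inequality, which is recovered by identifying the new variables. Hence a finite basis of $\cV$ could be taken to consist of inequalities $\bq\preceq\bu$ with $\bq$ linear. Let $N$ bound the number of words in their right sides, and take the corresponding $F$. If $\psi$ sends variables to words and $\br\psi(\bu)\subseteq F$, then $\br\psi(\bq)\in\overline{\br\psi(\bu)}\subseteq F$. By Lemma~\ref{syn}, $\Syn(F)$ satisfies the basis. Thus $F$ is $\cV$-closed, a contradiction.
\end{proof}

We shall need the tables of $L_{k,e}$. Let $G_{k,e}=\langle g\rangle\times\langle s\rangle$, where $g$ has order $e$ and $s$ has order $k$. Give $x$ degree $gs$ and $y$ degree $g$. A composite word over $\{x,y\}$ lies in $F_{k,e}$ exactly when its degree is $g$. Computing the sets $R(\bu)$ gives
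\[
 L_{k,e}=G_{k,e}\cup\{a,\delta,\infty\},
\]
where a composite word represents its degree and $a$ is the class of $x$. The element $a$ multiplies as $gs$ does, and all products involving $\delta$ or $\infty$ equal $\infty$. In the additive order $\infty$ is greatest, and the only other strict inequalities are $a<gs$, $a<\delta$ and $g<\delta$. Consequently $L_{k,e}$ satisfies $x^{e+1}y\approx xy$ and (A$_e$), and the following holds.

\begin{lemma}\label{values}
Suppose that each variable of $\bu$ occurs in a composite word of $\bu$, and that an evaluation in $L_{k,e}$ gives $\bu$ a value other than $\infty$. Then the composite words of $\bu$ have a common value $h\in G_{k,e}$. Either every word of length one in $\bu$ has value at most $h$, and so multiplies as $h$ does, or $h=g$ and all these words have values in $\{g,a\}$.\qed
\end{lemma}

\section{The exclusion identities}\label{exclusion}
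The results of this section require neither \eqref{An} nor \eqref{Ap}. The phrase ``\eqref{P} at'' a quadruple refers to substituting its entries for $x_1,x_2,x_3,x_4$.

\begin{lemma}\label{easy}
The inequality $x^2\preceq xy$ implies \eqref{P}. Together, \eqref{P} and $xy\preceq xyz$ imply $x^2y\preceq xyz$.
\end{lemma}
\begin{proof}
Substituting $x+z$ for $x$ in $x^2\preceq xy$ gives $xz\preceq xy+yz$. Hence $\ff_1\succeq x_1x_3+x_3x_4\succeq x_1x_4$. For the second assertion use \eqref{P} at $(xy,z,y,x)$, as in~\cite[Lemma~4.1]{SY}.
\end{proof}

\begin{proposition}\label{exclude}
A variety $\cV$ containing none of $E_1,\ldots,E_6$ satisfies one of the following sets of identities:
\begin{enumerate}
\item \eqref{P} and $x^2y\preceq xyz$;
\item \eqref{P}, $x^m\approx x^{2m}$ and $(xyz)^{m+1}\preceq xyz$, for some $m\geq3$;
\item $(xy)^{d+1}\preceq xy$, for some $d\geq1$.
\end{enumerate}
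\end{proposition}
\begin{proof}
By Lemma~\ref{syn}, none of $\ff_1,\ldots,\ff_6$ is $\cV$-closed.

\medskip\noindent\textbf{Case 1.} $\overline{xy}$ contains a word of length at least three.
Identifying variables and using symmetry, we have $x^iy^j\preceq xy$ with $i+j\geq3$ and $i\geq j$. If $j=0$, then
\[
 xy\approx x(y+x^{i-1})\succeq(y+x^{i-1})^i\succeq x^{i-1}y^{i-1}.
\]
We may therefore assume $j\geq1$. Since also $x^jy^i\preceq xy$, we obtain $xy\succeq x^iy^j\succeq(x^i)^j(y^j)^i$. This is (iii), as $ij\geq2$.

\medskip
Assume from now on that Case~1 does not occur. We claim that \eqref{P} holds. The identification $x_1,x_3\mapsto x$ and $x_2,x_4\mapsto y$ sends $\overline{\ff_1}$ into $\overline{xy}$. Any further variable could be replaced by a cube, so $\overline{\ff_1}$ consists of words of length at most two in $x_1,\ldots,x_4$. If it contains a variable, then $x\preceq xy$ holds and $\ff_2\subseteq\overline{\ff_1}$. Since $\overline{\ff_1}$ is neither $\ff_1$ nor $\ff_2$, it contains a word of length two outside $\ff_1$. This word is $x_1x_4$, or else the identification turns it into a square. By Lemma~\ref{easy}, both possibilities give \eqref{P}.

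\medskip\noindent\textbf{Case 2.} $\overline{xyz}$ contains a word $\bq$ of length $3+d$, where $d\geq1$.
Then $x^{3+d}\preceq x^3$, and hence $x^{3+2d}\preceq x^{3+d}$. Applying \eqref{P} at $(x,x^{2+d},x^{1+d},x^2)$ yields $x^3\preceq x^{3+d}$. Thus $x^3\approx x^{3+d}$, and $x^m\approx x^{2m}$ for $m=3d$.

We may assume $x\in c(\bq)\subseteq\{x,y,z\}$. If $\bw bb'\in\overline{xyz}$, where $\bw$ is a word and $b,b'$ are variables, then $\bq(\bw,b,b')$ is a longer word in $\overline{xyz}$. So $\overline{xyz}$ contains arbitrarily long words over $\{x,y,z\}$. By symmetry it contains a word $x\bv$ divisible by $x^m$, and then it contains $x^{m+1}\bv$. Now \eqref{P} at $(yz,x,\bv,x^{m+1})$ gives $x^{m+1}yz\preceq xyz$. Applying this to each variable in turn proves (ii).

\medskip\noindent\textbf{Case 3.} All words in $\overline{xyz}$ have length at most three.
As before, they are words over $\{x,y,z\}$. The set $\overline{xyz}$ is invariant under permutations of these variables and differs from $\ff_3,\ldots,\ff_6$. It therefore contains $x^2$, $xy$ or $x^2y$. The first is impossible, since \eqref{P} at $(yz,x,x,yz)$ would give $y^2z^2\preceq xyz$. The other two give (i), by Lemma~\ref{easy}.
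\end{proof}

\section{Varieties with finitely many subvarieties}\label{hfb}
Let $F\subseteq\Xc$, and let $Y\subseteq X$ be finite. Take the finest partition of $Y$ such that the content of each word in $F\cap Y^+$ lies in one class. Its classes are the \emph{components} of $F$ on $Y$. A component $K$ is \emph{$N$-reducible} if, for every $\bq\in K^+\setminus F$, some map $\theta\colon K\to K^+$ with at most $N$ values satisfies
\begin{equation}\label{reducible}
 \theta(F\cap K^+)\subseteq F,\qquad\theta(\bq)\notin F.
\end{equation}
Here $\theta$ is extended multiplicatively. A one-element component is $1$-reducible.

\begin{lemma}\label{reduction}
Let $\cU$ be a finitely based variety satisfying $x^m\approx x^{2m}$. Suppose that, for a fixed $N$, all components of $\cU$-closed sets on finite sets are $N$-reducible. Then $\cU$ has finitely many subvarieties, all finitely based.
\end{lemma}
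\begin{proof}
Let $\bq\preceq\bu$ fail in $\cV\leq\cU$. Put $Y=c(\bu)\cup c(\bq)$, and let $F$ be the $\cV$-closure of $\bu$. Then $F$ is $\cU$-closed and $\bq\notin F$. For every component $K$ on $Y$, choose $\theta_K\colon K\to K^+$ with at most $N$ values and $\theta_K(F\cap K^+)\subseteq F$; a constant map will do if $K^+\subseteq F$. If $\bq\in K^+$, require also $\theta_K(\bq)\notin F$.

List the values of $\theta_K$ as $\bw_{K,1},\ldots,\bw_{K,N}$, allowing repetitions. The \emph{profile} of $K$ is the set of words $\bv(z_1,\ldots,z_N)$ with $\bv(\bw_{K,1},\ldots,\bw_{K,N})\in F$. Since $x^m\approx x^{2m}$ holds, there are at most $T=2^{(2m)^N}$ profiles. Select one component of each profile that occurs. Also select two components meeting $c(\bq)$, or the only one if there is just one.

Let $\theta$ agree with $\theta_K$ on each selected $K$. For any other $K$, choose a selected $K'$ with the same profile, and put $\theta(x)=\bw_{K',i}$ for an index $i$ with $\theta_K(x)=\bw_{K,i}$. Each word of $\bu$ lies over one component, so $\theta(\bu)\subseteq F$. Also $\theta(\bq)\notin F$: either $\theta(\bq)=\theta_K(\bq)$ for the component containing $c(\bq)$, or $\theta(\bq)$ meets two components.

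The map $\theta$ has at most $M=N(T+2)$ values. Identify the variables on which it agrees. This turns $\bq\preceq\bu$ into an inequality in at most $M$ variables that still fails in $\cV$. Hence distinct subvarieties of $\cU$ have distinct identities in $M$ variables. As $\cU$ is locally finite, it has finitely many subvarieties. Each is then defined within $\cU$ by finitely many identities.
\end{proof}

In the next three lemmas, $F$ is $\cU$-closed and $K$ is one of its components on a finite set. Two variables $x,y$ are \emph{twins} if, for every $\bw\in\Xc$, we have $x\bw\in F$ exactly when $y\bw\in F$. Under \eqref{P}, they are twins as soon as $x\bv,y\bv\in F$ for one word $\bv$; use \eqref{P} at $(\bw,x,\bv,y)$.

\begin{lemma}\label{twins}
Let $\cU$ satisfy \eqref{P}. Suppose that $\cU$ satisfies $x^2y\preceq xyz$, or that $F\cap K^+$ has no word of length at least three. Then $K$ meets at most two twin classes and is $4$-reducible.
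\end{lemma}
\begin{proof}
If $xy\bv\in F\cap K^+$ for a word $\bv$, then $x^2\bv\in F$, so $x$ and $y$ are twins. Thus a word of length at least three in $F\cap K^+$ lies over one twin class. If $xy,x'y'\in F$ and $x,x'$ are twins, then $xy'\in F$, so $y,y'$ are twins. Hence words of length two join each twin class to at most one class, possibly itself. This proves the first assertion.

Split each twin class in $K$ into its variables inside and outside $F$. Let $\theta$ send every variable to a fixed representative of its part. A word over $K$ belongs to $F$ if and only if its image does.
\end{proof}

For a nonempty finite $A\subseteq X$ and a given $m$, write $\bp_A=\prod_{x\in A}x^m$.

\begin{lemma}\label{cosets}
Let $m\geq3$. Suppose that $\cU$ satisfies $x^m\approx x^{2m}$, $(xyz)^{m+1}\preceq xyz$ and \textup{(A$_m$)}, and contains no $L_{k,e}$ with $e\mid m$. Suppose that $F\cap K^+$ contains a composite word, and that $\bw^{m+1}\in F$ for every composite $\bw\in F\cap K^+$. Then $K$ is $N$-reducible for a number $N$ depending only on $m$.
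\end{lemma}
\begin{proof}
\emph{Step 1: a degree map.} Let $\bw_1,\bw_2,\bw_3\in F$ have a common factor $x^m$, and let $\bt$ be their sum. Then $\bt\approx x^m\bt\succeq(x^m\bt)^{m+1}$, and so
\begin{equation}\label{malcev}
 \bw_1\bw_2^{m-1}\bw_3\in F.
\end{equation}
Let $\bw\in F\cap K^+$ be composite. Then $\bw\bp_{c(\bw)}\approx\bw^{m+1}\in F$. Suppose $\bw\bp_A\in F$, where $c(\bw)\subseteq A\subsetneq K$. Some $\bv\in F\cap K^+$ meets both $A$ and $K\setminus A$. Applying \eqref{malcev} to $\bw\bp_A,\bv^{m+1},\bv^{m+1}$ gives $\bw\bp_{A\cup c(\bv)}\in F$. By induction, $\bw\bp_K\in F$.

For $\bw\in K^+$, membership of $\bw\bp_K$ in $F$ depends only on the exponent vector of $\bw$ modulo $m$. By \eqref{malcev}, the vectors for which $\bw\bp_K\in F$ form a coset $g$ of a subgroup of $\mathbb Z_m^K$. Let $G$ be the quotient group, written multiplicatively, and let $\deg\colon K^+\to G$ be the natural homomorphism. Call a word \emph{long} if its length is at least $m$. Every element of $G$ is the degree of a long word, and $\bw\preceq\bw\bp_K$ for long $\bw$ by (A$_m$). Hence, for words over $K$,
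\begin{equation}\label{degree}
 \text{composite words in $F$ have degree $g$, and long words of degree $g$ lie in $F$.}
\end{equation}

\smallskip\noindent\emph{Step 2: variables in $K\cap F$ have degree $g$.} Suppose that $z\in K\cap F$ has degree $h\neq g$. Let $k$ be the order of $hg^{-1}$, and let $e$ be the exponent of $\langle g,h\rangle$. Then $2\leq k\mid e\mid m$. Choose $f\in G$ of order $e$, and a long word $\br\in K^+$ of degree $gf^{-1}$. Let $\varphi$ send $x$ and $y$ to a word of degree $f$, and every other variable to a sum of two words over $K$ of different degrees. By \eqref{degree},
\[
 F_1=\{\bw:\br\varphi(\bw)\subseteq F\}=\{x^iy^j:i+j\equiv1\ (\mathrm{mod}\ e)\}.
\]
Let $\psi$ send $x$ to $z$ and $y$ to a long word of degree $g$, and put $F_2=\{\bw:\psi(\bw)\subseteq F\}$. For $x^iy^j\in F_1$, the word $\psi(x^iy^j)$ has degree $g(hg^{-1})^i$. If $j\geq1$, it is long, and lies in $F$ exactly when $k\mid i$. If $j=0$, then $k\nmid i$, so it lies in $F$ exactly when $i=1$. Thus $F_{k,e}=F_1\cap F_2$ is $\cU$-closed. By Lemma~\ref{syn}, $L_{k,e}\in\cU$, a contradiction.

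\smallskip\noindent\emph{Step 3: the reduction.} Let $\bq\in K^+\setminus F$. Put $Q=\varnothing$ if $\bq$ is long, and $Q=c(\bq)$ otherwise. Mark $g$, $\deg\bq$, and the degrees of the variables in $Q$. At most $m+1$ elements are marked. Write $G$ as a product of groups $\mathbb Z_{d_i}$ with $d_i\mid m$. Call indices $i,j$ equivalent if $d_i=d_j$ and every marked element has equal $i$th and $j$th coordinates. There are at most $m^{m+2}$ classes. Replacing each coordinate by the coordinate at a fixed representative of its class defines an endomorphism $\rho$ of $G$. It fixes the marked elements and has at most $m^{m^{m+2}}$ values.

For each $h\in\rho(G)$, fix a long word $\bw_h\in K^+$ of degree $h$. Let $\theta$ fix $Q$ and send every other $x\in K$ to $\bw_{\rho(\deg x)}$. Then $\deg\theta(\bw)=\rho(\deg\bw)$ for all $\bw\in K^+$. A word of $F\cap K^+$ has degree $g$, and its image is either the same word or a long word of degree $g$. So its image lies in $F$. If $\bq$ is not long, it is fixed. If it is long, then $\deg\theta(\bq)=\deg\bq\neq g$. This proves \eqref{reducible}.
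\end{proof}

The replacement of variables outside $c(\bq)$ by an idempotent word in the next proof is also used in~\cite[Section~3]{ZG}.

\begin{lemma}\label{idempotent}
If $\cU$ satisfies $x^2\approx x^3$ and $xy\approx(xy)^2$, then $K$ is $5$-reducible.
\end{lemma}
\begin{proof}
Take $m=2$. Every composite word $\bw$ is equivalent to $\bp_{c(\bw)}$. If $\bp_A,\bp_B\in F$ and $x\in A\cap B$, then
\[
 \bp_A+\bp_B\approx x(\bp_A+\bp_B)\approx x^2(\bp_A+\bp_B)^2\succeq\bp_{A\cup B},
\]
so $\bp_{A\cup B}\in F$. We may assume $|K|>1$, and then $\bp_K\in F$.

Let $\bq\in K^+\setminus F$ and $Q=c(\bq)$. Send every variable of $K\setminus Q$ to $\bp_K$. All words containing such a variable are then sent into $F$. If $\bq$ is a variable, fix it.

Otherwise $\bp_Q\notin F$. Call the maximal sets $B\subseteq Q$ with $\bp_B\in F$ \emph{blocks}. They are disjoint, and each composite word of $F\cap Q^+$ lies over one of them. Select two blocks, or all if there are fewer. Among the variables of $Q$ in no block, select one in $F$ and one outside $F$, as far as they exist. Send the variables of a selected block $B$ to $\bp_B$, and those of all other blocks to one of these words. Send each remaining variable to the selected variable on the same side of $F$. This maps $F\cap Q^+$ into $F$. Since $Q$ is not a block, the composite word $\theta(\bq)$ does not lie over a block. Hence $\theta(\bq)\notin F$.
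\end{proof}

\begin{theorem}\label{cross}
Let $\cV$ contain none of the semirings \eqref{list}. Suppose that $\cV$ satisfies \eqref{Ap} or some \eqref{An}, or that it satisfies no inequality $(xy)^{d+1}\preceq xy$ with $d\geq1$. Then $\cV$ is locally finite and has finitely many subvarieties, all finitely based.
\end{theorem}
\begin{proof}
For each alternative of Proposition~\ref{exclude}, we choose finitely many identities of $\cV$ defining a variety $\cU$ to which Lemma~\ref{reduction} applies. When Lemma~\ref{cosets} is used, we include, for each of the finitely many $L_{k,e}$ with $e\mid m$, an identity of $\cV$ that fails in it.

\medskip\noindent\textbf{Case 1.} Alternative (i) holds.
Its second identity gives $x^3\preceq x^4$ and $x^5\preceq x^4$, so $x^4\approx x^5$. Lemma~\ref{twins} applies to every component.

\medskip\noindent\textbf{Case 2.} Alternative (ii) holds.
Applying \eqref{P} at $(x,zy^m,xy^m,z)$ gives $xz\preceq xzy^m$, and hence (A$_m$). Lemma~\ref{twins} deals with a component $K$ unless $F\cap K^+$ has a word of length at least three. Suppose it has, and call the variables of such words \emph{heavy}. Let $x$ be heavy, let $y\in K$, and let $xy\in F$. Taking an $(m+1)$st power, we find a word $x\bv\in F$ divisible by $x^m$. Then $x^{m+1}\bv\in F$, and \eqref{P} at $(y,x,\bv,x^{m+1})$ gives $x^{m+1}y\in F$. Thus $y$ is heavy and $(xy)^{m+1}\approx(x^{m+1}y)^{m+1}\in F$. Since $K$ is a component, all its variables are heavy. So Lemma~\ref{cosets} applies.

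\medskip\noindent\textbf{Case 3.} Alternative (iii) holds.
Then $x^{j+2d}\preceq x^j$ for $j\geq2$. If \eqref{An} holds, put $m=4dn$. Iteration gives
\[
 x^{2m}\preceq x^m\preceq x^{2m},\qquad(xy)^{m+1}\preceq xy,
\]
and (A$_m$). Lemma~\ref{cosets} applies to every component with more than one element. If \eqref{Ap} holds, then
\[
 x^2\preceq x^3\preceq x^{2+2d}\preceq x^2,\qquad xy\preceq(xy)^2\preceq(xy)^{d+1}\preceq xy,
\]
and Lemma~\ref{idempotent} applies.
\end{proof}

\section{The limit varieties}\label{limit}
For $E_1,E_2,E_3$, the next result is known from~\cite{LRY,SRG,RJZL}. We use the odd cycles of~\cite{LRY,SRG}, and an idea of Jackson, Ren and Zhao~\cite{JRZ}, who obtained nonfinite basis theorems from hypergraphs of large girth.

\begin{proposition}\label{nfb}
Each of the semirings \eqref{list} is nonfinitely based.
\end{proposition}
\begin{proof}
Write the semiring as $\Syn(F_0)$ and fix $N$. We construct a set $F$ as in Lemma~\ref{criterion}. Given a term $\bu\subseteq F$ with at most $N$ words and a word $\bq\notin F$, it suffices to find a substitution taking $\bu$ into $F_0$ and $\bq$ outside $F_0$. Variables not occurring in $F$ will always be sent to a variable not occurring in $F_0$. This settles every $\bq$ containing one of them.

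\medskip\noindent\textbf{Case 1.} $F_0=\ff_i$ with $i\leq2$.
Take a cycle of odd length greater than $N$, with variables as vertices. Let $F$ consist of its edges, as words of length two, together with its vertices if $i=2$. An inclusion $\br\varphi(F)\subseteq\ff_i$ would give a homomorphism from the cycle to a path. Hence $z\preceq F$ holds in $E_i$ for a new variable $z$, and $F$ is not closed.

The term $\bu$ omits an edge, so there is a partition $A\cup B$ of the vertices such that each edge in $\bu$ joins $A$ to $B$. If $\bq=bb'$ with $b\in A$ and $b'\in B$, send $b$ to $x_1$, $b'$ to $x_4$, the rest of $A$ to $x_3$, and the rest of $B$ to $x_2$. Otherwise send $A$ to $x_2$ and $B$ to $x_3$.

\medskip\noindent\textbf{Case 2.} $F_0=\ff_i$ with $i\geq3$.
Give $x,y,z$ the weights $0,1,2\in\mathbb Z_3$. The words of length three in $\ff_5$ and $\ff_6$ are exactly those of length three over $\{x,y,z\}$ with weight zero. There are finite cubic graphs of arbitrarily large girth~\cite{ES}. Passing to a bipartite double cover, choose a simple cubic bipartite graph of girth greater than $N$. Regard its edges as variables, and let $\bt_v$ be the product of the edges at a vertex $v$. Fix a vertex $v_0$. Let $F$ consist of the $\bt_v$ with $v\neq v_0$, all edges if $i\in\{4,6\}$, and the cubes of all edges if $i\in\{5,6\}$.

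Suppose $\br\varphi(F)\subseteq\ff_i$, where $\varphi$ sends variables to words. Then $\br$ is empty and $\varphi$ sends each edge to $x$, $y$ or $z$. The two sides of the graph have equal size, and the products of the $\bt_v$ over the two sides coincide. By cancellation, $\varphi(\bt_{v_0})=xyz$ if $i\leq4$, and $\varphi(\bt_{v_0})$ has weight zero if $i\geq5$. So $\bt_{v_0}\preceq F$ holds in $E_i$, and $F$ is not closed.

Put $W=\{v:\bt_v\in\bu\}$. Split each vertex outside $W$ into three vertices of degree one. Since $|W|\leq N$, the result is a forest with the same edges. Each proper colouring of its edges by $x,y,z$ is a substitution taking $\bu$ into $\ff_i$. Any such colouring takes $\bq$ outside $\ff_i$, unless $\bq$ has length three and is not a cube. In that case we find two proper colourings that differ on exactly one edge of $\bq$. This edge occurs once or twice in $\bq$, so one of the two gives $\bq$ nonzero weight, as required.

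If some tree of the forest contains exactly one edge of $\bq$, permute the colours on that tree. Otherwise the edges of $\bq$ lie in one tree; let $T$ be the smallest subtree containing them. Its pendant edges occur in $\bq$. So $T$ is a path with at least two edges, or a subdivision of $K_{1,3}$. It is not $K_{1,3}$ itself, because $\bq\neq\bt_v$ for $v\in W$. Hence some pendant edge $b$ of $T$ meets a vertex $v$ of degree two in $T$. Let $b'$ be the edge at $v$ outside $T$. Interchange the colours of $b$ and $b'$ throughout the two branches at $v$ beginning with these edges. The colouring remains proper, and $b$ is the only edge of $\bq$ affected.

\medskip\noindent\textbf{Case 3.} $F_0=F_{k,e}$.
Choose $n>N+1$ with $n+e/k\equiv1\pmod e$. Then $n\not\equiv1\pmod e$. Let
\[
 G=\langle g\rangle\times\langle s_1\rangle\times\cdots\times\langle s_{n-1}\rangle,\qquad
 s_n=g^{e/k}(s_1\cdots s_{n-1})^{-1},
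\]
where $g$ has order $e$ and $s_1,\ldots,s_{n-1}$ have order $k$. Since $s_n^k=1$, for every $j$ the group $G$ is the direct product of $\langle g\rangle$ and the groups $\langle s_i\rangle$ with $i\neq j$, each of order $k$. Give $x_i$ degree $gs_i$. Let $F$ consist of $x_1,\ldots,x_n$ and all composite words of degree $g$ in these variables. Then $x_1\cdots x_n\in F$ and $x_1^{e+1}\notin F$. However, $L_{k,e}$ satisfies
\[
 x_1^{e+1}\preceq x_1+\cdots+x_n+x_1\cdots x_n.
\]
Indeed, this is clear in the first alternative of Lemma~\ref{values}, and the second would force $n\equiv1\pmod e$. Thus $F$ is not closed.

Choose $j$ such that the word $x_j$ does not belong to $\bu$. The word $\bq$ is composite and $\deg\bq\neq g$. The homomorphisms $\eta\colon G\to G_{k,e}$ with $\eta(g)=g$ and $\eta(s_i)\in\{1,s\}$ for $i\neq j$ separate the elements of $G$. Choose one with $\eta(\deg\bq)\neq g$. For $i\neq j$, send $x_i$ to whichever of $x,y$ has degree $\eta(gs_i)$. Send $x_j$ to any word over $\{x,y\}$ of degree $\eta(gs_j)$. This takes $\bu$ into $F_{k,e}$ and $\bq$ outside it.
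\end{proof}

\begin{proposition}\label{incomparable}
None of the semirings \eqref{list} belongs to the variety generated by another.
\end{proposition}
\begin{proof}
By Lemma~\ref{syn}, the $E_i$ satisfy the following identities.
\[
\begin{array}{ll@{\qquad}ll}
 E_1:&t\preceq xyz,\ \ t\preceq x+xy;& E_2:&t\preceq xyz,\ \ x\preceq xy;\\
 E_3:&\eqref{P},\ \ t\preceq x^3,\ \ t\preceq x+xyz;& E_4:&\eqref{P},\ \ t\preceq x^3,\ \ x\preceq xyz;\\
 E_5:&\eqref{P},\ \ x^3\preceq xyz,\ \ t\preceq x+xyz;& E_6:&\eqref{P},\ \ x^3\preceq xyz,\ \ x\preceq xyz.
\end{array}
\]
For \eqref{P} and $x^3\preceq xyz$, use cancellation and the weights from the preceding proof. The identities listed for $E_i$ show that $\ff_j$ is not $\V(E_i)$-closed for $j\neq i$. Every $E_i$ satisfies $t\preceq x^4$, which fails in $L_{k,e}$. Every $L_{k,e}$ satisfies $x^{e+1}y\approx xy$, so no $\ff_i$ is $\V(L_{k,e})$-closed.

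Finally, suppose that $F'=F_{k',e'}$ is $\V(L_{k,e})$-closed. From $y^{e'+1}\in F'$ we obtain $y^{e'+1+e}\in F'$, so $e'\mid e$. The term
\[
 \bu=x+y+y^{e'+1}+x^{k'}y^{e'+1-k'}
\]
is contained in $F'$, but $x^{e+1}\notin F'$. Thus some evaluation in $L_{k,e}$ violates $x^{e+1}\preceq\bu$. By Lemma~\ref{values}, it has $x=a$ and $y\in\{g,a\}$, and gives both composite words the value $g$. From $y^{e'+1}=g$ we get $e\mid e'$, so $e=e'$ and $y=g$. The last word then gives $k\mid k'$. On the other hand, Lemma~\ref{values} shows that $L_{k,e}$ satisfies $x^ky^{e+1-k}\preceq x+y+x^ey$. The right side is contained in $F'$, and so $k'\mid k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Theorem~\ref{cross} gives (i)$\Rightarrow$(ii), the implication (ii)$\Rightarrow$(iii) is immediate, and Proposition~\ref{nfb} gives (iii)$\Rightarrow$(i). Let $S$ be one of the semirings \eqref{list}. It satisfies (A$_4$) or (A$_e$). By Proposition~\ref{incomparable}, a proper subvariety of $\V(S)$ satisfies (i), and is therefore finitely based. Hence the $\V(S)$ are pairwise distinct limit varieties. Conversely, a limit variety satisfying \eqref{Ap} or some \eqref{An} fails (i). It thus contains some $\V(S)$ and equals it by minimality.
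\end{proof}

\section{The subvarieties of \texorpdfstring{$\cH$}{H}}\label{lattice}
Under \eqref{A}, a closed set contains all factors of its words. Among the sets $\ff_i$ and $F_{k,e}$, only $\ff_2$ has this property. So $\V(E_2)$ is the only limit subvariety of $\cC$. Since $\V(\TR)$ is a limit subvariety of $\cM$ by~\cite{SRG}, it equals $\V(E_2)$.

Let $\cV\leq\cC$ omit $E_2$. By Proposition~\ref{exclude}, $\cV$ satisfies \eqref{P} or $(xy)^{d+1}\preceq xy$. In the latter case \eqref{A} gives $x^2\preceq xy$, and Lemma~\ref{easy} again gives \eqref{P}. Conversely, \eqref{P} fails in $E_2$. This proves the first two sentences of Theorem~\ref{sharp}.

To count the subvarieties of $\cH$, consider the four \emph{types}
\[
 \ty L=\{x\},\qquad\ty B=\{x,y,xy\},\qquad\ty S=\{x,x^2\},\qquad\ty C=\{x\}^+,
\]
ordered by $\ty L<\ty B<\ty S<\ty C$. Each is mapped into every larger one by identifying variables. Juxtaposition of two types denotes the union of copies on disjoint sets of variables. For $\cV\leq\cH$, let $\Delta(\cV)$ be the set of $\cV$-closed members of
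\[
 \Lambda=\{\ty L,\ty B,\ty S,\ty C,\ty{SB},\ty{SS},\ty{CL},\ty{CB},\ty{CS},\ty{CC}\}.
\]

\begin{lemma}\label{determined}
A subvariety $\cV$ of $\cH$ is determined by $\Delta(\cV)$.
\end{lemma}
\begin{proof}
We first note that $\ty{LL}$, $\ty{BL}$ and $\ty{SL}$ are inverse images of $\ty L$, $\ty B$ and $\ty S$: send the additional variable to $x$, $xy$ and $x^2$, respectively. Also, $\ty{BB}$ is the intersection of the inverse images of $\ty B$ under $(z,t)\mapsto(x,y)$ and $(z,t)\mapsto(y,x)$.

Let $\Delta(\cV)=\Delta(\cW)$, and let $F$ be the $\cV$-closure of a term $\bu$. By symmetry, it suffices to prove that $F$ is $\cW$-closed. If a variable outside $Y=c(\bu)$ occurs in $F$, then \eqref{A} gives $F=\Xc$. So assume $Y\subseteq F\subseteq Y^+$.

By Lemmas~\ref{easy} and~\ref{twins}, a component $K$ meets at most two twin classes. If it meets two, its composite words in $F$ are exactly the products of one variable from each. Indeed, a longer word would have a factor joining one class to itself. If it meets one class and has a composite word in $F$, then all words of length two over $K$ lie in $F$. If a longer word also does, then $K^+\subseteq F$, because \eqref{P} at $(x^2,x,x,x^2)$ gives $x^4\preceq x^3$. Thus identifying twins turns $F\cap K^+$ into one of the four types, and does not affect membership of words over $K$.

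Let $K$ be a component of the largest type $\ty T$ that occurs, and let $K'$ be any other component, of type $\ty T'$. Then $\ty T$ and $\ty{TT}'$ are inverse images of $F$. They are therefore $\cV$-closed, and so $\cW$-closed by the first paragraph and our assumption.

Now let $\bq\notin F$. Send variables outside $Y$ to a new variable. If $\bq$ meets no component other than $K$, map $K$ onto $\ty T$ and the other components into $\ty T$. If it meets $K'\neq K$, map $K'$ onto $\ty T'$ and all other components into the first part of $\ty{TT}'$. In each case we obtain a $\cW$-closed inverse image containing $F$ but not $\bq$.
\end{proof}

\begin{proposition}\label{sets}
A subset $\Delta$ of $\Lambda$ equals $\Delta(\cV)$ for some $\cV\leq\cH$ if and only if it obeys the following rules:
\begin{enumerate}
\item if $\ty{TT}'\in\Delta$, then $\ty T,\ty T'\in\Delta$;
\item if $\ty B\in\Delta$ or $\ty S\in\Delta$, then $\ty L\in\Delta$;
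\item if one of $\ty{CB},\ty{CS},\ty{CC}$ is in $\Delta$, then $\ty{CL}\in\Delta$;
\item if $\ty{CS}\in\Delta$, or if $\ty S,\ty{CC}\in\Delta$, then $\ty{SS}\in\Delta$;
\item if $\ty S,\ty{CB}\in\Delta$, then $\ty{SB}\in\Delta$.
\end{enumerate}
Every subvariety of $\cH$ is defined within $\cH$ by some of the inequalities in Table~\ref{ten}.
\end{proposition}

\begin{table}[ht]
\caption{Ten inequalities and the sets $\ty T\in\Lambda$ for which they fail in $\Syn(\ty T)$}\label{ten}
$\begin{array}{c|l|l}
 \text{row}&\text{inequality}&\text{fails exactly for}\\\hline
 \ty L&x^2\preceq x&\text{all except }\ty C\\
 \ty B&x^2\preceq xy&\ty B,\ \ty{SB},\ \ty{CB}\\
 \ty S&x^3\preceq x^2&\ty S,\ \ty{SB},\ \ty{SS},\ \ty{CS}\\
 \ty C&y\preceq x^3&\ty C,\ \ty{CL},\ \ty{CB},\ \ty{CS},\ \ty{CC}\\
 \ty{SB}&y^2\preceq x^2+yz&\ty{SB},\ \ty{CB}\\
 \ty{SS}&xy\preceq x^2+y^2&\ty{SS},\ \ty{CS},\ \ty{CC}\\
 \ty{CL}&y^2\preceq x^3+y&\ty{CL},\ \ty{CB},\ \ty{CS},\ \ty{CC}\\
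 \ty{CB}&y^2\preceq x^3+yz&\ty{CB}\\
 \ty{CS}&y^3\preceq x^3+y^2&\ty{CS}\\
 \ty{CC}&xy\preceq x^3+y^3&\ty{CC}
\end{array}$
\end{table}

\begin{proof}
Rules (i) and (ii) follow from the inverse images used in Lemma~\ref{determined}. For (iii), let the first part be $\{x\}^+$, and send the variable of $\ty L$ to $yz$, $y^2$ or $x+y$, respectively. For (iv), intersect $\ty{CS}$ with the copy obtained by interchanging its variables. Alternatively, intersect $\ty{CC}$ with the set of words of length at most two in its variables, which is an inverse image of $\ty S$. The same intersection with $\ty{CB}$ proves (v).

For $\ty T\in\Lambda$, the semiring $\Syn(\ty T)$ consists of $\infty$, of $\delta$ unless $\ty T=\ty C$, and of the following elements: $\beta,\beta'$ for a part $\ty B$, one element $\sigma$ for each part $\ty S$, and one element $\gamma$ for each part $\ty C$. These last elements are pairwise incomparable and lie below $\delta<\infty$. The only products other than $\infty$ are
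\[
 \beta\beta'=\delta,\qquad\sigma^2=\delta,\qquad\gamma^2=\gamma.
\]
So \eqref{A} holds. Each element has at most one partner whose product with it is not $\infty$, which gives \eqref{P}. Table~\ref{ten} is read off from these products.

Let $\Delta$ obey the rules, and let $\cV$ be generated by the $\Syn(\ty T)$ with $\ty T\in\Delta$. For $\ty T\notin\Delta$, take the inequality in row $\ty T$; if $\ty T\in\{\ty{SB},\ty{SS}\}$ and $\ty S\notin\Delta$, take row $\ty S$ instead. It fails in $\Syn(\ty T)$, and by the rules it holds in $\cV$. Hence $\Delta(\cV)=\Delta$. The subvariety $\cW$ of $\cH$ defined by the chosen inequalities also has $\Delta(\cW)=\Delta$. Lemma~\ref{determined} now proves the last assertion.
\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{sharp}]
We count the sets in Proposition~\ref{sets}. Two of them omit $\ty L$, namely $\varnothing$ and $\{\ty C\}$. Suppose $\ty L\in\Delta$.

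If $\ty{CL}\notin\Delta$, then $\ty C$ is optional and $\ty{CB},\ty{CS},\ty{CC}$ are absent. Without $\ty S$ there are $2$ choices for $\ty B$. With $\ty S$ there are $2$ choices for $\ty{SS}$ and $3$ for $(\ty B,\ty{SB})$. This gives $2(2+6)=16$ sets.

If $\ty{CL}\in\Delta$ and $\ty S\notin\Delta$, there are $2$ choices for $\ty{CC}$ and $3$ for $(\ty B,\ty{CB})$. If $\ty{CL},\ty S\in\Delta$, there are $5$ choices for $(\ty{SS},\ty{CS},\ty{CC})$ and $4$ for $(\ty B,\ty{SB},\ty{CB})$. The total is $2+16+6+20=44$. By Table~\ref{ten}, identity~\eqref{B} holds exactly when $\ty{SS},\ty{CS},\ty{CC}$ are all absent. This leaves $2+10+3+4=19$ sets.

The inequalities in the table have at most three variables, and the axioms of $\cH$ have at most four. For sharpness, note that $E_2$ consists of $\delta$, $\infty$ and the classes of $x_1,\ldots,x_4$. None of the last four is a product, or a sum of two other elements. So a subsemiring generated by three elements omits one of them. An evaluation violating \eqref{P} in $E_2$ traverses the whole path $x_1,x_2,x_3,x_4$, so such a subsemiring satisfies \eqref{P}. It also satisfies \eqref{A} and \eqref{B}, all squares being $\infty$, and thus lies in $\cK$. Hence $E_2$ satisfies every identity of $\cK$ or $\cH$ in three variables, but belongs to neither variety.
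\end{proof}

\section{Two applications and the remaining problem}\label{last}
\begin{corollary}\label{finite}
A finite commutative ai-semiring $S$ satisfies some \eqref{An} if and only if no subsemiring of $S$ is a two-element distributive lattice. In that case, $\V(S)$ is hereditarily finitely based if and only if it contains none of the semirings \eqref{list}.
\end{corollary}
\begin{proof}
Each \eqref{An} fails in the two-element lattice. Suppose $S$ has no such subsemiring, and let $f,f'$ be multiplicative idempotents. The set $\{ff',f+ff'\}$ is a subsemiring and a distributive lattice. It is therefore a singleton, so $f\leq ff'$. Choose $n>|S|$ such that all $n$th powers are idempotent. In a product $b$ of $n$ elements, two initial subproducts coincide, and so $b=bf$ for some idempotent $f$. Then $b=bf\leq bfy^n=by^n$ for all $y\in S$. The last assertion is Theorem~\ref{main}.
\end{proof}

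\begin{corollary}
The variety generated by the max-plus semiring $(\mathbb N_0\cup\{-\infty\},\max,+)$ has exactly four limit subvarieties, namely $\V(E_1),\ldots,\V(E_4)$.
\end{corollary}
\begin{proof}
This semiring satisfies \eqref{Ap}, and hence $y^2\preceq y^j$ for $j\geq2$. So $\ff_5$, $\ff_6$ and $F_{k,e}$ are not closed. On the other hand, every term $\bu$ consisting of linear words is closed. To see this, let $\bq\notin\bu$. If $\bq$ repeats a variable, give that variable the value $1$ and all others $0$. If $\bq$ is linear, give its variables the value $1$ and all others $-\infty$. In both cases $\bq$ has a larger value than $\bu$. Thus $\ff_1,\ldots,\ff_4$ are closed, and Theorem~\ref{main} applies.
\end{proof}

By Theorem~\ref{cross}, every commutative limit variety outside our list satisfies $(xy)^{d+1}\preceq xy$ for some $d\geq1$, and satisfies neither \eqref{Ap} nor any \eqref{An}. Such varieties exist: the limit subvariety of $\V(\mathbb N_0,\min,+)$ found in~\cite{ZG} is not generated by a finite semiring. A classification of all commutative limit varieties is therefore reduced to the following problem, which we leave open.

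\begin{problem}
Determine the limit varieties of commutative ai-semirings that satisfy $(xy)^{d+1}\preceq xy$ for some $d\geq1$.
\end{problem}

\end{document}
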